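\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\upshape(\alph{enumi})}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
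\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\whtimes}{\mathbin{\widehat{\times}}}
\newcommand{\pz}{[\![z]\!]}
\newcommand{\lz}{(\!(z)\!)}

\begin{document}

\title{Frobenius estimates and foliations for local $G$-shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl and Viehmann proved that a local $G$-shtuka with constant isogeny class can be moved into the Iwahori double coset of a fundamental alcove after a finite and an \'etale base change. They deduced that the closed Newton stratum of a universal deformation is a product up to finite surjective morphisms. We give short proofs of both theorems. They rest on an elementary estimate for coefficients of Laurent series, which shows that a trivialization at the geometric generic point is automatically integral over the base. The \'etale covering turns out to be unnecessary, and the product structure is given by a single finite universal homeomorphism.
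\end{abstract}

\section{Introduction}

Throughout, $G$ is a split connected reductive group over the finite field $\BF_q$, and $k\supset\BF_q$ is an algebraically closed field. We fix a split maximal torus and a Borel subgroup $T\subset B$. We write $\rho$ for the half-sum of the positive roots and $\wt W$ for the extended affine Weyl group. For an $\BF_q$-algebra $R$ put $LG(R)=G(R\lz)$ and $K_0(R)=G(R\pz)$. Let $K_n\subset K_0$ be the kernel of reduction modulo $z^n$, and let $I_n\subset K_n$ consist of the elements lying in $B$ modulo $z^{n+1}$. Thus $I=I_0$ is the Iwahori subgroup. The Frobenius $\sigma$ fixes $z$ and raises coefficients to the $q$-th power.

By a \emph{level subgroup} $K$ we mean the inverse image in $K_0$ of a smooth closed subgroup of some $K_0/K_n$. This is the setting of \cite[\S2]{HV2}. All local $G$-shtukas with $K$-structure that we meet have a trivial underlying torsor. Over a scheme $S$ such an object is given by an element $g\in LG(S)$ and is written $(K_S,g\sigma)$. Its isomorphisms and quasi-isogenies are the $\sigma$-conjugations $g\mapsto h^{-1}g\sigma(h)$ with $h\in K(S)$ and $h\in LG(S)$, respectively.

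Our purpose is to give simpler proofs of the two main theorems of Hartl and Viehmann \cite{HV2}. The first concerns families with constant isogeny class.

\medskip\noindent
{\bf Theorem \ref{ThmFinite}.} {\it Let $S$ be an integral noetherian $\BF_q$-scheme, let $x\in\wt W$ and $d\ge1$. Suppose that every geometric fiber of $g\in LG(S)$ is $\sigma$-conjugate to $x$. Then there are a finite surjective morphism $S'\to S$ with $S'$ integral and a bounded element $\tilde h\in LG(S')$ such that $\tilde h^{-1}g\sigma(\tilde h)\in xK_d(S')\subset I(S')xI(S')$.}

\medskip
When $x$ is a fundamental alcove this gives \cite[Theorem 4.14]{HV2}, with the identity as \'etale covering. That theorem is the counterpart of results of Zink \cite{Zink} and Oort and Zink \cite{OZ} on completely slope divisible $p$-divisible groups. Its original proof takes a closure in a Schubert variety and shows that the resulting proper cover is finite. The geometric method can be organized more efficiently with straight elements of $\wt W$; compare \cite[\S3]{Zhu}. It still needs the ind-properness of the affine flag variety and the theorem that $I(k)xI(k)$ is a single orbit under $\sigma$-conjugation by $I(k)$ \cite[Proposition 6.3.1]{GHKR2}. A second method is that of Hamacher and Kim \cite[Theorem 2.11]{HK}, who trivialize $G$-isoshtukas over a profinite \'etale cover of a perfect base. They use Zink's lattice lemma, a proper moduli space of lattices and the slope decomposition, and then pass from $\GL_r$ to $G$.

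We use none of these tools. We take \emph{any} solution of $h^{-1}g\sigma(h)=x$ at the geometric generic point and show that its coefficients are integral over $S$ (Proposition \ref{PropIntegral}). Truncating $h$ then proves the theorem. The integrality statement itself is not new. It follows from \cite{HK}, and related forms of Tate's theorem are in \cite[Lemma 4.2.16]{CS} and \cite{Neupert}. Our contribution is its proof in Section \ref{SecGL}, which consists of two comparisons of coefficients and one determinant identity. The reduction to valuation rings is as in \cite{CS}, and isolating an extreme slope by exterior powers is a device of Katz \cite{Katz}. Growth estimates for Frobenius eigenvectors of extreme slope are familiar from the work of de Jong \cite{deJong}.

For the second theorem fix a level subgroup $K$ and a subscheme $\CB\subset LG$ of one of the following two kinds.
\begin{itemize}
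\item $\CB$ is the closed subscheme of elements bounded by a dominant coweight $\mu$ \cite[Definition 3.5]{HV1}. Its geometric points are those of $\bigcup_{\mu'\preceq\mu}K_0z^{\mu'}K_0$, with $\mu'$ dominant.
\item $K=I$ and $\CB=IwI$ for some $w\in\wt W$.
\end{itemize}
Let $b\in\CB(k)$ have $\sigma$-conjugacy class $[b]$ and Newton point $\nu$, and put $\ul\BG=(K_k,b\sigma)$. In the universal deformation space of $\ul\BG$ within $\CB$ (Section \ref{SecDefo}), the points with isogeny class $[b]$ form a closed subset \cite[Theorem 7.3]{HV1}. With its reduced structure it is the \emph{Newton stratum} $\CN_\nu$. The \emph{central leaf} $\CC\subset\CN_\nu$ is the set of points at which the universal object becomes isomorphic to $\ul\BG$ over some algebraically closed field. The \emph{affine Deligne-Lusztig variety} is
\[
X\;=\;\{hK\in (LG/K)_k:\ h^{-1}b\sigma(h)\in\CB\}
\]
with its reduced structure. In the two cases it is usually called $X_{\preceq\mu,K}(b)$ and $X_w(b)$. It is locally of finite type over $k$, being of finite type over some $X_{\preceq\mu,K_0}(b)$, for which this is proved in \cite[\S6]{HV1}. Let $X^\wedge$ be the spectrum of its completed local ring at $1$.

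\medskip\noindent
{\bf Theorem \ref{ThmProduct}.} {\it Let $x\in[b]$ be a $P$-fundamental alcove, and let $\CI^\wedge$ be the completion of $I_{\ol N}/x^{-1}I_{\ol N}x$ at $1$, which is isomorphic to the completion of $\mathbb A^{\langle2\rho,\nu\rangle}$ at $0$. Then $X^\wedge\whtimes_k\CI^\wedge$ is reduced, and there is a finite, surjective and radicial morphism
\[
\alpha:X^\wedge\whtimes_k\CI^\wedge\longrightarrow\CN_\nu
\]
with $\alpha^{-1}(\CC)=\{1\}\whtimes_k\CI^\wedge$ as sets. In particular $\CC$ is closed, geometrically irreducible, and the image of $\{1\}\whtimes_k\CI^\wedge$.}

\medskip
Fundamental alcoves are recalled in Definition \ref{DefFund}. The theorem contains \cite[Theorems 6.5 and 6.6]{HV2}, the analogs of Oort's foliations \cite{Oort}. Those results ask for a reduced scheme $S$ and finite surjective morphisms $S\to X^\wedge\whtimes_k\CI^\wedge\to\CN_\nu$, and we may take the first arrow to be the identity. Takaya \cite{Takaya} has carried the method of \cite{HV2} over to mixed characteristic, where it yields a correspondence between the two spaces.

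The shape of the formula for $\alpha$ is due to Hartl and Viehmann. So are the successive approximations behind Lemmas \ref{LemmaSlice} and \ref{LemmaPerfect}; see \cite[\S5]{HV1} and \cite[Corollary 4.12 and the proof of Theorem 6.5]{HV2}. The saving comes from starting with an exact trivialization and truncating it. We need no slope filtration, no reduction to the basic case in a Levi subgroup, and no auxiliary cover indexed by quasi-isogenies. Apart from the facts just quoted in order to define the objects, the proofs of the two theorems use only basic properties of root groups and of the affine Grassmannian, and standard commutative algebra.

\section{Loop groups and approximation}

Fix a closed embedding $G\subset\GL_r$ over $\BF_q$ under which $T$ is diagonal. The \emph{coefficients} of an element of $LG$ are those of its matrix entries. For rings $R\subset R'$, an element $h\in LG(R')$ lies in $LG(R)$ if and only if the coefficients of $h$ and $h^{-1}$ lie in $R$. If $h\in LG(R)$ and its inverse have poles of order at most $e$, then over every $R$-algebra
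\begin{equation}\label{EqConj}
hK_{m+2e}h^{-1}\subset K_m\qquad\text{for all }m\ge1.
\end{equation}

The affine Grassmannian $LG/K_0$ is an ind-scheme of ind-finite type, and $LG\to LG/K_0$ has sections \'etale locally \cite[Theorem 1.4]{PR}. For a level subgroup $K$, the map $LG/K\to LG/K_0$ is therefore \'etale locally a product with $K_0/K$. So $LG/K$ is an ind-algebraic space of ind-finite type. By the smoothness of $G$ and $K/K_n$, the map $LG\to LG/K$ again has sections \'etale locally. The same holds for $K\backslash LG$.

\begin{lemma}\label{LemmaApprox}
Let $A$ be an $\BF_q$-algebra, $h\in LG(A)$ and $m\ge1$. There is a $v\in K_m(A)$ such that $hv\in LG(A')$ for a finitely generated $\BF_q$-subalgebra $A'\subset A$.
\end{lemma}

\begin{proof}
As $LG/K_m$ is of ind-finite type, the point $hK_m$ is defined over a finitely generated subalgebra $A'$. Its inverse image in $LG$ is a $K_m$-torsor over $\Spec A'$. This torsor is trivial, because the base is affine, $K_m=\varprojlim K_m/K_i$, and each $K_i/K_{i+1}$ with $i\geq1$ is a vector group. Any section is an element of $LG(A')\cap hK_m(A)$.
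\end{proof}

We represent each $x\in\wt W$ by a product $z^{\lambda_0}\dot w$ with $\lambda_0\in X_*(T)$ and $\dot w\in N_G(T)(\BF_q)$. Neither $[x]$ nor $IxI$ depends on this choice. If $s$ is the order of $\dot w$, then
\begin{equation}\label{EqDecent}
\sigma(x)=x\qquad\text{and}\qquad x^s=z^\lambda=\operatorname{diag}(z^{\lambda_1},\dots,z^{\lambda_r})
\end{equation}
for some $\lambda\in X_*(T)$. The Newton point of $x$ is the dominant conjugate of $\lambda/s$. The following fact is well known.

\begin{lemma}\label{LemmaConstant}
Let $\Omega\supset k$ be a field. If $j\in LG(\Omega)$ satisfies $j^{-1}x\sigma(j)=x$, then $j\in LG(k)$.
\end{lemma}

\begin{proof}
By \eqref{EqDecent} the entries of $j$ satisfy $z^{\lambda_i}\sigma^s(j_{il})=z^{\lambda_l}j_{il}$. If $j_{il}\ne0$, comparing orders in $z$ gives $\lambda_i=\lambda_l$. Hence $\sigma^s(j)=j$, and the coefficients of $j$ lie in $\BF_{q^s}\subset k$.
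\end{proof}

\section{Deformations of local $G$-shtukas}\label{SecDefo}

Let $\CL$ be the category of complete noetherian local $k$-algebras with residue field $k$. For $R\in\CL$, a bar denotes reduction modulo the maximal ideal $\Fm=\Fm_R$. For a level subgroup $H$ put $\wh H(R)=\{u\in H(R):\bar u=1\}$. If $\gamma\in LG(D)$ and $t:D\to R$ is a homomorphism, $\gamma(t)$ denotes the image of $\gamma$ in $LG(R)$. The next lemma will be used twice, for the deformation space and for the central leaf.

\begin{lemma}\label{LemmaSlice}
Let $H$ be a level subgroup, $D\in\CL$ and $\gamma\in LG(D)$. Suppose that for every $R\in\CL$ the map
\[
\wh H(R)\times\Hom_{\CL}(D,R)\longrightarrow LG(R),\qquad (u,t)\longmapsto u\gamma(t)
\]
is injective, and that its image $F(R)$ is stable under right multiplication by $\wh H(R)$. Then every $g\in F(R)$ equals $u\gamma(t)\sigma(u)^{-1}$ for exactly one pair $(u,t)$.
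\end{lemma}

\begin{proof}
For $u\in\wh H(R)$ there are unique $\Phi(u)\in\wh H(R)$ and $t$ with $g\sigma(u)=\Phi(u)\gamma(t)$. We must show that $\Phi$ has exactly one fixed point. If $u\equiv u'$ modulo $\Fm^i$ with $i\ge1$, then $\sigma(u)\equiv\sigma(u')$ modulo $\Fm^{i+1}$. Injectivity over $R/\Fm^{i+1}$ then gives $\Phi(u)\equiv\Phi(u')$ modulo $\Fm^{i+1}$. So $\Phi$ is a contraction of the complete space $\wh H(R)=\varprojlim\wh H(R/\Fm^i)$.
\end{proof}

Let $K$, $\CB$ and $\ul\BG=(K_k,b\sigma)$ be as in the introduction. Rings in $\CL$ are strictly henselian, so $K$-torsors over them are trivial. A deformation of $\ul\BG$ within $\CB$ over $R\in\CL$ is therefore an element $g\in\CB(R)$ with $\bar g=b$, taken up to $\sigma$-conjugation by $\wh K(R)$. Let $D$ be the completed local ring at $Kb$ of $K\backslash\CB_k$, which is of finite type over $k$. Lift the tautological $D$-point to an element $\gamma\in\CB(D)$. After left multiplication by an element of $K(k)$ we have $\bar\gamma=b$.

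\begin{corollary}[{compare \cite[Theorem 5.6]{HV1}}]\label{CorDefo}
The element $\gamma$ over $\Spec D$ is the universal deformation of $\ul\BG$ within $\CB$.
\end{corollary}

\begin{proof}
An element $g\in\CB(R)$ with $\bar g=b$ defines an $R$-point of $K\backslash\CB_k$ centered at $Kb$. So $g=u\gamma(t)$ for unique $t:D\to R$ and $u\in\wh K(R)$. The set of these $g$ is stable under multiplication by $\wh K(R)$ on either side, and Lemma \ref{LemmaSlice} applies.
\end{proof}

\section{An estimate for the general linear group}\label{SecGL}

Let $L\supset\BF_q$ be a field with a non-archimedean absolute value $|\cdot|:L\to\mathbb R_{\ge0}$, valuation ring $\CO$ and residue field $\kappa$. In this section a bar denotes reduction to $\kappa$. For a matrix $v$ over $L\lz$, of any shape, let $v[i]$ be the coefficient of $z^i$, and let $|v[i]|$ be the largest absolute value of an entry of $v[i]$. We call $v$ \emph{integral} if $|v[i]|\le1$ for all $i$. Poles in $z$ are allowed.

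Let $\tau=\sigma^s$ with $s\geq1$, and let $z^\lambda=\operatorname{diag}(z^{\lambda_1},\dots,z^{\lambda_r})$. After permuting the coordinates we assume that $\lambda_1\le\dots\le\lambda_r$. We consider $g\in\GL_r(\CO\lz)$ such that
\begin{equation}\label{EqHyp}
g=hz^\lambda\tau(h)^{-1}\qquad\text{and}\qquad \bar g=h'z^\lambda\tau(h')^{-1}
\end{equation}
for some $h\in\GL_r(L\lz)$ and $h'\in\GL_r(\kappa\lz)$. No relation between $h$ and $h'$ is assumed. Let $e_1,\dots,e_r$ be the columns of $h$, and let $f_1,\dots,f_r$ be the rows of $h^{-1}$.

\begin{lemma}\label{LemmaEstimate}
\begin{enumerate}
\item If $\lambda_l=\lambda_1$, then $f_l$ is integral.
\item If $\lambda_l>\lambda_1$ for all $l>1$, then $e_1$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $g$ by a power of $z$, we may assume that $\lambda_1=0$. Put
\begin{equation}\label{EqIterate}
g_n\;=\;g\,\tau(g)\cdots\tau^{n-1}(g)\;=\;hz^{n\lambda}\tau^n(h)^{-1}\;=\;\sum_{l}z^{n\lambda_l}\,e_l\,\tau^n(f_l).
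\end{equation}
The first expression shows that $g_n$ is integral. The second shows that its pole order is at most a constant $c$ independent of $n$, because $\tau$ preserves orders in $z$.

(a) If $\lambda_l=0$, then $\tau^n(f_l)=f_lg_n$. Comparing coefficients of $z^i$ gives
\[
\bigl|f_l[i]\bigr|^{q^{sn}}\;\le\;\max_{j\le i+c}\bigl|f_l[j]\bigr|.
\]
The right side is finite and independent of $n$. Hence $|f_l[i]|\le1$.

(b) In \eqref{EqIterate} the terms with $l>1$ tend to zero $z$-adically. So for fixed $m$ and all large $n$,
\begin{equation}\label{EqCoeff}
g_n[m]\;=\;\sum_{i+j=m}e_1[i]\;\tau^n\bigl(f_1[j]\bigr).
\end{equation}
This is a finite sum whose range does not depend on $n$. By (a) we have $|f_1[j]|\le1$ for all $j$, and the terms with $|f_1[j]|<1$ tend to zero in absolute value as $n\to\infty$.

Suppose that $|f_1[j]|<1$ for all $j$. Then for each $m$ we have $\bar g_n[m]=0$ for large $n$. Since the pole orders are bounded, $\bar g_n\to0$ $z$-adically. Hence $z^{n\lambda}=h'^{-1}\bar g_n\tau^n(h')\to0$, contradicting $\lambda_1=0$. So there is a smallest $j_0$ with $|f_1[j_0]|=1$.

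If $e_1$ is not integral, let $i_0$ be smallest with $|e_1[i_0]|>1$, and take $m=i_0+j_0$ in \eqref{EqCoeff}. The terms with $j<j_0$ tend to zero. Those with $j>j_0$ have $i<i_0$, hence absolute value at most $1$. The remaining term is a column times a row, and its absolute value is $|e_1[i_0]|>1$. Thus $|g_n[m]|>1$ for large $n$, although $g_n$ is integral.
\end{proof}

\begin{proposition}\label{PropGL}
Under the hypothesis \eqref{EqHyp} we have $h\in\GL_r(\CO\lz)$.
\end{proposition}

\begin{proof}
The hypothesis passes to exterior powers. The columns of $\bigwedge^dh$ are wedge products of the $e_i$, and the rows of its inverse are wedge products of the $f_i$.

Fix $l$, and let $d$ be the number of $i$ with $\lambda_i<\lambda_l$. The exponent $\lambda_1+\dots+\lambda_d+\lambda_l$ is minimal among those of $\bigwedge^{d+1}z^\lambda$. So $f_1\wedge\dots\wedge f_d\wedge f_l$ is integral by Lemma \ref{LemmaEstimate}(a). The minimal exponent $\lambda_1+\dots+\lambda_d$ of $\bigwedge^dz^\lambda$ occurs only once. So $e_1\wedge\dots\wedge e_d$, which is $1$ if $d=0$, is integral by Lemma \ref{LemmaEstimate}(b). Since the $f_i$ are dual to the $e_i$, every column $v$ satisfies
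\[
(f_1\wedge\dots\wedge f_d\wedge f_l)\cdot(e_1\wedge\dots\wedge e_d\wedge v)\;=\;\det\begin{pmatrix}1_d&*\\0&f_lv\end{pmatrix}\;=\;f_lv .
\]
Letting $v$ run through the standard basis shows that $f_l$ is integral. Hence $h^{-1}$ is integral. Lemma \ref{LemmaEstimate}(b) for $\bigwedge^r$ shows that $\det h$ is integral, so $h=\det(h)\operatorname{adj}(h^{-1})$ is integral as well.
\end{proof}

\section{Families with constant isogeny class}

For a domain $R$ we write $R^+$ for its integral closure in an algebraic closure $L$ of its fraction field.

\begin{proposition}\label{PropIntegral}
Let $R$ be a noetherian domain over $\BF_q$ and let $x\in\wt W$. Suppose that every geometric fiber of $g\in LG(R)$ is $\sigma$-conjugate to $x$. Then every $h\in LG(L)$ with $h^{-1}g\sigma(h)=x$ lies in $LG(R^+)$.
\end{proposition}

\begin{proof}
Let $|\cdot|$ be a non-archimedean absolute value on $L$ which is at most $1$ on $R$. By \eqref{EqDecent},
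\[
g\,\sigma(g)\cdots\sigma^{s-1}(g)\;=\;hz^\lambda\sigma^s(h)^{-1}.
\]
The residue field $\kappa$ is algebraically closed, so $R\to\kappa$ is a geometric point. The same equation therefore holds over $\kappa$ with some $h'$ in place of $h$. By Proposition \ref{PropGL}, every coefficient $a$ of $h$ or $h^{-1}$ satisfies $|a|\le1$.

If such an $a$ were not integral over $R$, then $a^{-1}$ would be a non-unit of the noetherian domain $R[a^{-1}]$. It would then be a non-unit in some discrete valuation ring between $R[a^{-1}]$ and its fraction field \cite[Proposition 7.1.7]{EGA}. Extending the valuation to $L$ would give an absolute value as above with $|a|>1$.
\end{proof}

\begin{theorem}\label{ThmFinite}
Let $S$ be an integral noetherian $\BF_q$-scheme, let $x\in\wt W$ and $d\ge1$. Suppose that every geometric fiber of $g\in LG(S)$ is $\sigma$-conjugate to $x$. Then there are a finite surjective morphism $S'\to S$ with $S'$ integral and a bounded element $\tilde h\in LG(S')$ such that $\tilde h^{-1}g\sigma(\tilde h)\in xK_d(S')\subset I(S')xI(S')$.
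\end{theorem}

\begin{proof}
Let $L$ be an algebraic closure of the function field of $S$, and choose $h\in LG(L)$ with $h^{-1}g\sigma(h)=x$. By Proposition \ref{PropIntegral} we have $h\in LG(A)$, where $A=\bigcap_U\CO_S(U)^+\subset L$ and $U$ runs through the non-empty affine open subsets of $S$. Choose $m\ge d$ with $x^{-1}K_mx\subset K_d$. Lemma \ref{LemmaApprox} gives $v\in K_m(A)$ and $a_1,\dots,a_l\in A$ such that $\tilde h=hv$ is defined over $\BF_q[a_1,\dots,a_l]$.

Let $S'$ be the relative spectrum of the subalgebra $\CO_S[a_1,\dots,a_l]$ of the constant sheaf $L$. It is integral, and it is finite and surjective over $S$. We have $\tilde h\in LG(S')$ and
\[
x^{-1}\,\tilde h^{-1}g\sigma(\tilde h)\;=\;(x^{-1}v^{-1}x)\,\sigma(v)\;\in\;LG(S')\cap K_d(L)\;=\;K_d(S').
\]
Being bounded by a given coweight is a closed condition and $S'$ is integral, so $\tilde h$ is bounded by its Hodge point at the generic point.
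\end{proof}

\section{The product structure and the central leaf}

\begin{definition}[{\cite[Definition 13.1.2]{GHKR2}}]\label{DefFund}
Let $P=MN$ be a parabolic subgroup with Levi factor $M\supset T$, and let $\ol N$ be the opposite unipotent radical. Write $I_M$, $I_N$, $I_{\ol N}$ for the intersections of $I$ with $LM$, $LN$, $L\ol N$. An element $x$ of the extended affine Weyl group of $M$ is a \emph{$P$-fundamental alcove} if
\[
xI_Mx^{-1}=I_M,\qquad xI_Nx^{-1}\subset I_N,\qquad x^{-1}I_{\ol N}x\subset I_{\ol N}.
\]
\end{definition}

Every $\sigma$-conjugacy class contains such an element for some $P$ \cite[Corollary 13.2.4]{GHKR2}. We fix one, with Newton point $\nu$, and use nothing about it beyond the definition.

An \emph{affine root} is a pair $a=(\chi,m)$ of a root $\chi$ and an integer $m$, its \emph{level}. Its root group is parametrized by $u_a(t)=u_\chi(tz^m)$, and $a>0$ means that this group lies in $I$. Conjugation defines an action of $\wt W$ on affine roots, which commutes with the shifts $a\mapsto a+n=(\chi,m+n)$. Let $\Psi$ be the set of positive affine roots with $\chi$ a root of $\ol N$. Then $x^{-1}\Psi\subset\Psi$, and we put $E=\Psi\setminus x^{-1}\Psi$. The element $x$ permutes the affine roots of $\ol N$, and it maps the set of positive affine roots of $P$ into itself. So for all $i\ge1$
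\begin{equation}\label{EqRoots}
\{a>0:\ x^ia<0\}\;=\;\Psi\setminus x^{-i}\Psi\;=\;E\sqcup x^{-1}E\sqcup\dots\sqcup x^{-(i-1)}E.
\end{equation}
For $i=s$ as in \eqref{EqDecent}, the left side has $\sum_{\chi>0}|\langle\chi,\lambda\rangle|=s\langle2\rho,\nu\rangle$ elements. Hence $\#E=\langle2\rho,\nu\rangle$. The homogeneous space $I_{\ol N}/x^{-1}I_{\ol N}x$ is smooth of dimension $\#E$, so we may identify its completion at $1$ over $k$ with
\[
\CI^\wedge\;=\;\Spec k[\![\,t_a:a\in E\,]\!].
\]
Fix an order on $E$. For an integer $n\geq1$, to be chosen later, put
\[
H=I_n\qquad\text{and}\qquad\delta(t)=\prod_{a\in E}u_{a+n}(t_a)\;\in\;H(R)\quad\text{for }t=(t_a)\in R^E.
\]

\begin{lemma}\label{LemmaNormalForm}
Let $n$ be sufficiently large. Then for all $R\in\CL$, every element of $x\wh H(R)$ equals $u\,x\delta(t)\,\sigma(u)^{-1}$ for exactly one pair $u\in\wh H(R)$, $t\in\Fm_R^E$.
\end{lemma}

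\begin{proof}
Each $v\in H(R)$ is congruent modulo $z^{2n}$ to $1+z^nY$ for some $Y\in(\Lie I)(R)$. The class of $Y$ modulo $z^n$ depends only on $v$, and does so additively. Let $n$ exceed the levels of all $a\in E$. Then the coordinates of $Y$ along these $a$ define a homomorphism $\pi:H(R)\to R^E$ with $\pi(\delta(t))=t$. Let $n$ also exceed twice the pole orders of $x^{\pm1}$. Then $xvx^{-1}\equiv1+z^nxYx^{-1}$ modulo $z^{n+1}$, so $xvx^{-1}\in H$ if and only if $xYx^{-1}\in\Lie I$. By \eqref{EqRoots} with $i=1$, this says that $\ker\pi=H(R)\cap x^{-1}H(R)x$.

Now $ux\delta(t)=u'x\delta(t')$ with $u,u'\in\wh H(R)$ implies $\delta(t)\delta(t')^{-1}\in\ker\pi$, hence $t=t'$ and $u=u'$. Moreover $xv\in\wh H(R)\,x\delta(\pi(v))$ for every $v\in\wh H(R)$. So Lemma \ref{LemmaSlice} applies to $x\delta$, with $F(R)=\wh H(R)x\wh H(R)$.
\end{proof}

\begin{lemma}\label{LemmaPerfect}
For perfect $k$-algebras $R$ and $t\in R^E$ there are elements $y(t)\in H(R)$, functorial in $R$ and with $y(0)=1$, such that $x\delta(t)=y(t)^{-1}x\,\sigma(y(t))$.
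\end{lemma}

\begin{proof}
Put $y_i=\sigma^{-i-1}(x^{-i}\delta(t)x^i)$ for $i\ge0$. By \eqref{EqRoots} the sets $x^{-i}E$ consist of positive affine roots and are pairwise disjoint, so their levels tend to infinity. Hence $y_i\in H(R)$ and $y_i\to1$ $z$-adically, and the product $y=\cdots y_2y_1y_0$ converges in $H(R)$. From $\sigma(y_0)=\delta(t)$ and $\sigma(y_{i+1})=x^{-1}y_ix$ we get $\sigma(y)=x^{-1}yx\,\delta(t)$.
\end{proof}

We return to $K$, $\CB$, $b$, $X$, $\CN_\nu$ and $\CC$ as in the introduction.

\begin{theorem}\label{ThmProduct}
Let $x\in[b]$ be a $P$-fundamental alcove, and let $\CI^\wedge$ be as above. Then $Z=X^\wedge\whtimes_k\CI^\wedge$ is reduced, and there is a finite, surjective and radicial morphism $\alpha:Z\to\CN_\nu$ with $\alpha^{-1}(\CC)=\{1\}\whtimes_k\CI^\wedge$ as sets. In particular $\CC$ is closed, geometrically irreducible, and the image of $\{1\}\whtimes_k\CI^\wedge$.
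\end{theorem}

\begin{proof}
{\it Step 1. Construction of $\alpha$.}
Write $X^\wedge=\Spec A$, so that $Z=\Spec C$ with $C=A[\![\,t_a:a\in E\,]\!]$. The ring $A$ is reduced because $X$ is reduced and excellent. Hence $C$ is reduced. For $R\in\CL$, a morphism $C\to R$ in $\CL$ is a pair $(\xi,t)$ with $\xi:A\to R$ and $t\in\Fm_R^E$.

Choose $c\in LG(k)$ with $b=c^{-1}x\sigma(c)$. Left multiplication by $c$ identifies $X$ with $\{hK:h^{-1}x\sigma(h)\in\CB\}$ and takes $1$ to $cK$. Under this identification, lift the tautological $A$-point of $X$ to $\eta\in LG(A)$ with $\bar\eta=c$. The definition of $A$ gives the following.
\begin{itemize}
\item[$(*)$] Let $R\in\CL$ be reduced. If $h\in LG(R)$ has $\bar h=c$, and $h^{-1}x\sigma(h)$ lies in $\CB$ at all geometric points, then $h=\eta(\xi)f$ for unique $\xi:A\to R$ and $f\in\wh K(R)$.
\end{itemize}
Using \eqref{EqConj}, fix $n$ so large that Lemma \ref{LemmaNormalForm} holds and that $H=I_n$ satisfies
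\begin{equation}\label{EqSmall}
\eta^{-1}H\eta\subset K\qquad\text{over every $A$-algebra.}
\end{equation}
Put
\[
\theta\;=\;\eta^{-1}\,x\delta(t)\,\sigma(\eta)\;\in\;LG(C).
\]
At a geometric point of $Z$, Lemma \ref{LemmaPerfect} and \eqref{EqSmall} give
\begin{equation}\label{EqFiber}
\theta\;=\;f^{-1}\cdot\eta^{-1}x\sigma(\eta)\cdot\sigma(f)\qquad\text{with}\qquad f=\eta^{-1}y(t)\eta\in K.
\end{equation}
So all geometric fibers of $\theta$ lie in $\CB$ and in $[b]$. Since $Z$ is reduced and $\bar\theta=b$, the element $\theta$ is a deformation of $\ul\BG$ within $\CB$, and its classifying morphism factors through $\CN_\nu$. This defines $\alpha$.

\smallskip
{\it Step 2. Surjectivity.}
Let $\Spec R$ be an integral closed subscheme of $\CN_\nu$, and let $g\in\CB(R)$ be the restriction of the universal element $\gamma$. Every finite $R$-subalgebra of $R^+$ is a domain, hence is local and belongs to $\CL$. Thus $R^+$ is local with residue field $k$. By Proposition \ref{PropIntegral} we can write $g=h^{-1}x\sigma(h)$ with $h\in LG(R^+)$. Both $\bar h$ and $c$ $\sigma$-conjugate $x$ to $b$. So we may replace $h$ by $c\bar h^{-1}h$ and assume that $\bar h=c$.

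For any $m\geq1$, Lemma \ref{LemmaApprox} gives $v\in K_m(R^+)$ such that $h_1=hv$ is defined over a finite $R$-algebra $R'\subset R^+$. Replacing $v$ by $v\bar v^{-1}$, we may assume that $\bar v=1$. With $v'=hvh^{-1}$ we have
\[
h_1^{-1}x\sigma(h_1)=v^{-1}g\sigma(v)\qquad\text{and}\qquad h_1g\,\sigma(h_1)^{-1}=v'x\,\sigma(v')^{-1}.
\]
Take $m$ large. Then the first element lies in $\CB$, so $h_1\in\eta(\xi)\wh K(R')$ for some $\xi$ by $(*)$. The second lies in $x\wh H(R')$ by \eqref{EqConj}, so by Lemma \ref{LemmaNormalForm} it equals $ux\delta(t)\sigma(u)^{-1}$ with $u\in\wh H(R')$ and $t\in\Fm_{R'}^E$. By \eqref{EqSmall} we have $u^{-1}h_1=\eta(\xi)f$ with $f\in\wh K(R')$. Therefore
\[
g\;=\;(u^{-1}h_1)^{-1}\,x\delta(t)\,\sigma(u^{-1}h_1)\;=\;f^{-1}\,\theta(\xi,t)\,\sigma(f).
\]
By Corollary \ref{CorDefo}, the morphism $\Spec R'\to\CN_\nu$ factors through $\alpha$. Its image is $\Spec R$, so $\alpha$ is surjective.

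\smallskip
{\it Step 3. Injectivity on points with values in a domain $R\in\CL$.}
Suppose that $\alpha(\xi,t)=\alpha(\xi',t')$. Then $\theta(\xi',t')=f^{-1}\theta(\xi,t)\sigma(f)$ for some $f\in\wh K(R)$. The element $u=\eta(\xi)f\eta(\xi')^{-1}\in LG(R)$ satisfies
\[
\bar u=1\qquad\text{and}\qquad x\delta(t)=u\,x\delta(t')\,\sigma(u)^{-1}.
\]
Over the perfect ring $R^+$ put $j=y(t)\,u\,y(t')^{-1}$. By Lemma \ref{LemmaPerfect} we have $j^{-1}x\sigma(j)=x$ and $\bar j=1$. So $j=1$ by Lemma \ref{LemmaConstant}. Hence $u=y(t)^{-1}y(t')$ lies in $H(R^+)$, and thus in $\wh H(R)$. The uniqueness in Lemma \ref{LemmaNormalForm} gives $u=1$ and $t=t'$. Then $\eta(\xi')=\eta(\xi)f$, and $\xi=\xi'$ by $(*)$.

\smallskip
{\it Step 4. The morphism $\alpha$ is finite and radicial.}
Consider the homomorphism $D\to C$ given by $\alpha$, and let $\Fq\supset\Fm_DC$ be a prime of $C$. The maps $C\to C/\Fq$ and $C\to k\to C/\Fq$ agree on $D$. By Step 3 they are equal, so $\Fq=\Fm_C$. Thus $C/\Fm_DC$ is finite over $k$, and $C$ is finite over $D$ by Nakayama's lemma for complete rings \cite[Theorem 8.4]{Matsumura}.

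Consequently $C\otimes_DC$ belongs to $\CL$. By Step 3 the two maps $C\to C\otimes_DC$ agree modulo every prime. So the diagonal of $\alpha$ is surjective, which means that $\alpha$ is radicial.

\smallskip
{\it Step 5. The central leaf.}
Let $p\in Z$. By \eqref{EqFiber}, $\alpha(p)\in\CC$ if and only if
\[
(\eta_pf)^{-1}x\,\sigma(\eta_pf)\;=\;c^{-1}x\,\sigma(c)
\]
for some algebraically closed field $\Omega\supset k(p)$ and some $f\in K(\Omega)$. This holds if $p$ lies over the closed point of $X^\wedge$, since then $\eta_p=c$. Conversely, if it holds, then $\eta_pfc^{-1}\in LG(k)$ by Lemma \ref{LemmaConstant}. So the image $\eta_pK$ of $p$ in $X$ is a closed point. It specializes to $cK$ and hence equals $cK$. Therefore $p$ lies over the closed point of $X^\wedge$.

This proves that $\alpha^{-1}(\CC)=\{1\}\whtimes_k\CI^\wedge$. The remaining assertions follow because $\alpha$ is finite and surjective, $\CI^\wedge$ is irreducible, and $k$ is algebraically closed.
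\end{proof}

We close by recalling how Hartl and Viehmann deduce equidimensionality \cite[Corollary 6.8(a)]{HV2}. This deduction is unchanged, and it uses two further published results. Let $\operatorname{def}(b)$ be the $\BF_q\lz$-rank of $G$ minus that of the $\sigma$-centralizer $J_b$ of $b$. Write $X_{\preceq\mu}(b)=X_{\preceq\mu,K_0}(b)$, and let $X_\mu(b)$ be its open subscheme where $h^{-1}b\sigma(h)\in K_0z^\mu K_0$.

\begin{corollary}
If $X_\mu(b)\neq\emptyset$, then $X_{\preceq\mu}(b)$ and $X_\mu(b)$ are equidimensional of dimension $d_\mu=\langle\rho,\mu-\nu\rangle-\frac12\operatorname{def}(b)$, and $X_\mu(b)$ is dense in $X_{\preceq\mu}(b)$.
\end{corollary}

\begin{proof}
Replacing $b$ by a $\sigma$-conjugate moves any given closed point of $X_{\preceq\mu}(b)$ to $1$. Purity of the Newton stratification gives $\dim\CN_\nu\ge\langle\rho,\mu+\nu\rangle-\frac12\operatorname{def}(b)$ \cite[Corollary 7.7 and Proposition 7.8]{HV1}. By Theorem \ref{ThmProduct}, $X_{\preceq\mu}(b)$ therefore has dimension at least $d_\mu$ at every closed point. On the other hand, a non-empty $X_{\mu'}(b)$ has dimension $d_{\mu'}$ by \cite{GHKR,Viehmann}, and $d_{\mu'}<d_\mu$ for $\mu'\prec\mu$. All assertions follow.
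\end{proof}

\end{document}
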